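\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\cC{\mathcal C}
\def\fq{{\mathbb F}_q}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\AGL}{\mathrm{AGL}}

\begin{document}
\title[Invariant plane curves of low degree]{Plane curves of low degree invariant under a maximal subgroup of $\PGL(3,q)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\PGL(3,q)$ or one of its seven nonsporadic maximal subgroups. Borges, Korchm\'aros and Speziali found the least degree $d(G)$ of a $G$-invariant irreducible plane curve other than a line, the curves attaining it, and the gap $\varepsilon(G)$ to the next degree. We give a short, self-contained proof of their theorem. Eisenstein's criterion, applied after a polynomial change of coordinates, replaces the local analysis of curves for the two affine groups. A single inequality replaces the case analysis for $\PSL(3,q)$. The proof includes the irreducibility of the Dickson--Guralnick--Zieve curve and of its dual, and it identifies all reducible members of the pencils involved.
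\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraic closure of the finite field $\fq$ of characteristic $p$. Plane curves over $K$ can have far more linear automorphisms than complex curves of the same degree. Two well known examples are the Hermitian curve and the Dickson--Guralnick--Zieve (DGZ) curve.

For a finite subgroup $G$ of $\PGL(3,K)$, we call a $G$-invariant irreducible plane curve of degree greater than one a \emph{$G$-curve}. Borges, Korchm\'aros and Speziali \cite{BKS} asked three questions.
\begin{enumerate}
\item[(i)] What is the smallest degree $d(G)$ of a $G$-curve?
\item[(ii)] What is the second smallest degree $d(G)+\varepsilon(G)$?
\item[(iii)] Which $G$-curves have degree $d(G)$?
\end{enumerate}
Their main theorem, summarized in \cite[Section 3]{BKS} and proved in \cite[Section 4]{BKS}, answers these questions for $\PGL(3,q)$ and its nonsporadic maximal subgroups. Our purpose is to simplify its proof.

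We keep the pencils of \cite{BKS}, and also its starting point: by B\'ezout's theorem, a $G$-curve of small degree is a component of a member of any pencil of $G$-invariant curves of small degree. Most of the work in \cite{BKS} comes after this observation. For the affine groups, the residual component of such a member is ruled out by studying its linear components and, for $\AGL(2,q)$, its multiple points and tangents. For $\PSL(3,q)$, there is a case analysis of points, tangents and intersection multiplicities over $\mathbb F_{q^2}$. Both arguments also need the irreducibility of the DGZ curve and of its dual, which is taken from \cite{bor}. For the DGZ curve, a proof through singular points and branches is given in \cite[Section 4]{DGZ}.

Two ideas remove this work. The first is that, in suitable coordinates, the relevant equations have the shape $ag+b$ required by Eisenstein's criterion. There is then no residual component to study. The second is to use the B\'ezout argument in reverse. Two $\PSL(3,q)$-curves of the same small degree would span a pencil, and the dual DGZ curve would have to be a component of one of its members, although its degree is too large for that. No intersection multiplicity, branch or ring of invariants has to be computed.

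The forms we use for $\PGL(3,q)$ are Dickson's \cite{dickson}, and their recursive construction is classical, see \cite{wilkerson}. The DGZ curve was written in terms of $X^q-X$ and $Y^q-Y$ in \cite[Section 6]{DGZ}. The general device of combining Eisenstein's criterion with an automorphism of $K[X,Y]$ appears in \cite[Proposition 11]{GJ}. Nonsingular curves with a Singer group were studied in \cite{CS}.

\section{Background and preliminary results}
\subsection{Plane curves and pencils}
We often name a curve by a form defining it. As in \cite{BKS}, a pencil is \emph{$G$-fixed} if each of its members is $G$-invariant. This holds when two generating forms are fixed by a group of matrices whose image in $\PGL(3,K)$ is $G$. The first lemma is the B\'ezout argument of \cite{BKS}.

\begin{lemma}\label{bez}
Let $\Lambda$ be a $G$-fixed pencil of curves of degree $m$. Every $G$-curve $\cC$ with $m\deg\cC<|G|$ is a component of a member of $\Lambda$.
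\end{lemma}
\begin{proof}
The fixed points of the nontrivial elements of $G$ lie on finitely many lines, so some point of $\cC$ has an orbit of length $|G|$. A member of $\Lambda$ through this point contains the whole orbit. By B\'ezout's theorem, it contains $\cC$.
\end{proof}

The second lemma is Eisenstein's criterion, with the roles of the leading and constant coefficients exchanged.

\begin{lemma}\label{eis}
Let $R$ be a polynomial ring over $K$, and let $a,b\in R$ be coprime. Suppose that some prime $\pi$ divides $a$ exactly once. If $g\in R[T]$ has positive degree in $T$ and leading coefficient in $K^*$, then $ag+b$ is irreducible in $R[T]$.
\end{lemma}
\begin{proof}
Let $ag+b=f_1f_2$. One factor, say $f_1$, has leading coefficient prime to $\pi$. Since $f_1f_2\equiv b\not\equiv0\pmod\pi$, this factor has degree zero in $T$. Hence $f_1$ divides $a$, and then $b$. So it is a unit.
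\end{proof}

\subsection{Maximal subgroups of $\PGL(3,q)$}\label{groups}
Besides $\PGL(3,q)$, of order $q^3(q^3-1)(q^2-1)$, the groups considered in \cite{BKS} are the following; see \cite{mitchell,hartley,king}. We do not use their maximality.
\begin{enumerate}
\item[(i)] The normal subgroup $\PSL(3,q)$, of index $\gcd(3,q-1)$.
\item[(ii)] The stabilizer $\AGL(2,q)$ of the line $Z=0$, of order $(q^3-q^2)(q^3-q)$.
\item[(iii)] The stabilizer $\overline{\AGL}(2,q)$ of the point $(1:0:0)$, of the same order.
\item[(iv)] For $q=n^2$, the stabilizer $\PGU(3,n)$ of a Hermitian curve, of order $n^3(n^3+1)(n^2-1)$.
\item[(v)] The normalizer $NS_q$ of a Singer group, of order $3(q^2+q+1)$.
\item[(vi)] The stabilizer $\Delta_q$ of the triangle $XYZ=0$, of order $6(q-1)^2$.
\item[(vii)] For $q$ odd, the stabilizer $\PGL(2,q)$ of an irreducible conic, of order $q(q+1)(q-1)$.
\end{enumerate}

\subsection{Dickson's forms}
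For a finite $\fq$-space $W$ of linear forms, put $L_W(t)=\prod_{w\in W}(t-w)$. If $L_W$ is $\fq$-linear in $t$ and $\ell\notin W$, then
\[
L_{W+\fq\ell}(t)=\prod_{c\in\fq}\bigl(L_W(t)-cL_W(\ell)\bigr)=L_W(t)^q-L_W(\ell)^{q-1}L_W(t),
\]
which is again $\fq$-linear. Starting from $W=0$ and adjoining $Z,Y,X$ in turn, we get
\begin{align*}
L_{\langle Z\rangle}(t)&=t^q-Z^{q-1}t,\\
L_{\langle Y,Z\rangle}(t)&=t^{q^2}-At^q+Bt,\\
L_{\langle X,Y,Z\rangle}(t)&=t^{q^3}-Dt^{q^2}+Et^q-BU^{q-1}t,
\end{align*}
where
\begin{gather*}
x=X^q-XZ^{q-1},\qquad y=Y^q-YZ^{q-1},\qquad U=L_{\langle Y,Z\rangle}(X)=x^q-xy^{q-1},\\
A=y^{q-1}+Z^{q^2-q},\qquad B=(yZ)^{q-1},
\end{gather*}
and
\begin{equation}\label{DE}
D=U^{q-1}+A^q=U^{q-1}+y^{q^2-q}+Z^{q^3-q^2},\qquad E=AU^{q-1}+B^q.
\end{equation}
A linear substitution preserving $W$ fixes the coefficients of $L_W$. So $\GL(3,q)$ fixes $D$ and $E$, and the stabilizer of $\langle Y,Z\rangle$ fixes $A$.

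The curve $D$, of degree $q^3-q^2$, is the \emph{DGZ curve}. The curve $E$, of degree $q^3-q$, is the \emph{dual DGZ curve}. Cramer's rule, applied to the equations $L_{\langle X,Y,Z\rangle}(t)=0$ for $t=X,Y,Z$, expresses $D$ and $E$ as the quotients of determinants used in \cite{BKS}.

For $\alpha\in K^*$, let $\Theta_\alpha$ be the set of roots of $(t^q-t)^{q-1}+\alpha$. They are the solutions of $t^q-t=c$ for $q-1$ nonzero values of $c$. Thus $|\Theta_\alpha|=q^2-q$ and $\Theta_\alpha\cap\fq=\emptyset$. Homogenizing gives
\begin{equation}\label{split}
U^{q-1}+\alpha y^{q^2-q}=\prod_{\theta\in\Theta_\alpha}(x-\theta y),\qquad
A=\prod_{\theta\in\Theta_1}(Y-\theta Z).
\end{equation}

\section{Summary of the results}
For a power $r\ge1$ of $p$, and for $\omega\in K$ with $\omega^3=1$, put
\[
H_r=X^{r+1}-Y^rZ-YZ^r,\qquad P_\omega=X^{q+1}Y+\omega Y^{q+1}Z+\omega^2Z^{q+1}X.
\]
Then $H_n$ is the Hermitian curve, $H_1$ is a conic, and $P_1$ is the Pellikaan curve. Also put
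\[
e_1=X^{q-1}+Y^{q-1}+Z^{q-1},\qquad e_2=(XY)^{q-1}+(YZ)^{q-1}+(ZX)^{q-1}.
\]
We take $\PGU(3,n)$ and $\PGL(2,q)$ to be the stabilizers of $H_n$ and $H_1$. For $NS_q$ we use the coordinates of Section \ref{singer}, in which the Singer group is diagonal.

\begin{theorem}[Borges, Korchm\'aros and Speziali]\label{main}
The values of $d(G)$ and $\varepsilon(G)$, and all $G$-curves of degree $d(G)$, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|l}
G&d(G)&\varepsilon(G)&G\text{-curves of degree }d(G)\\ \hline
\AGL(2,q)&q^3-q^2&q^2-q&D-\lambda Z^{q^3-q^2},\ \lambda\in K\setminus\{1\}\\
\overline{\AGL}(2,q)&q^3-q^2&q^2-q&D-\lambda U^{q-1},\ \lambda\in K\setminus\{1\}\\
\PGL(3,q),\ \PSL(3,q)&q^3-q^2&q^2-q&D\\
\PGU(3,n),\ q=n^2&n+1&n^3-n&H_n\\
NS_q&q+2&q-1&P_\omega,\ \omega^3=1\\
\Delta_q,\ q>2&q-1&q-1&e_1\\
\PGL(2,q),\ q\text{ odd}&2&q-1&H_1
\end{array}
\]
Moreover, the following hold.
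\begin{enumerate}
\item[\rm(a)] Let $(G,r)$ be $(\PGU(3,n),n)$ or $(\PGL(2,q),1)$. The $G$-curves of degree $d$ with $r+1<d<rq(q-1)$ are exactly the curves
\[
H_{rq}-\lambda H_r^{(rq+1)/(r+1)},\qquad\lambda\in K\setminus\{1\}.
\]
\item[\rm(b)] Each $P_\omega$ is projectively equivalent to the Pellikaan curve.
\item[\rm(c)] For $q>2$, the $\Delta_q$-curves of degree $d$ with $q-1<d<3(q-1)$ are exactly the curves $\lambda e_1^2+e_2$ with $\lambda\in K$ and $(3\lambda+1)(4\lambda+1)\ne0$.
\end{enumerate}
\end{theorem}

\begin{rem}
The statement incorporates a few corrections to the arXiv version of \cite{BKS}, whose numbering we follow.
\begin{enumerate}
\item[(1)] The value $\lambda=1$ in Theorem 4.5, and the roots of $(3\lambda+1)(4\lambda+1)$ in Theorem 4.22, give reducible curves. Theorem 4.22 also needs $q>2$, since $e_1$ is a line for $q=2$.
\item[(2)] The second generator of the pencil in Theorem 4.9 should be $U^{q-1}$, as it is in the proof of Theorem 4.8.
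\item[(3)] The values of $d(\PGL(3,q))$ in Section 3 and of $\varepsilon(\PGU(3,n))$ in Theorem 4.18 are misprinted. Ours agree with Theorem 4.13 and Section 3, respectively.
\item[(4)] Theorem 4.21 places the projectivity in (b) over $\mathbb F_{q^3}$. Our proof gives this for $q\not\equiv2\pmod3$. It fails for $q\equiv2\pmod3$ and $\omega\ne1$, because $P_\omega$ is then not defined over $\mathbb F_{q^3}$.
\end{enumerate}
\end{rem}

\section{Proofs of the results}
\subsection{$\AGL(2,q)$-invariant curves}\label{agl}
The next lemma supplies all the irreducibility statements needed for the first three rows of the table.

\begin{lemma}\label{irr}
The following forms are irreducible over $K$:
\begin{enumerate}
\item[\rm(i)] $E$;
\item[\rm(ii)] $x-\theta y$, for $\theta\in K\setminus\fq$;
\item[\rm(iii)] $U^{q-1}+\alpha y^{q^2-q}+\beta Z^{q^3-q^2}$, for $\alpha,\beta\in K^*$.
\end{enumerate}
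\end{lemma}
\begin{proof}
(i) By \eqref{split}, $A$ is a product of distinct linear forms, none defined over $\fq$. All linear factors of $B$ are defined over $\fq$, and $U$ is monic in $X$. So Lemma \ref{eis} applies to $E=AU^{q-1}+B^q$, with $R=K[Y,Z]$ and $T=X$.

(ii) Since $Z$ divides none of the forms in (ii) and (iii), we may set $Z=1$. Write $\theta=\eta^q$. Then $\eta\ne\theta$, as $\theta\notin\fq$. Put
\[
T=X-\eta Y,\qquad a=x-\theta y=T^q-T+(\theta-\eta)Y.
\]
Solving for $Y$ gives
\begin{equation}\label{coord}
Y=\frac{a+T-T^q}{\theta-\eta},\qquad\text{so that}\qquad K[X,Y]=K[a,T].
\end{equation}
Thus $a$ and $T$ are new variables for the polynomial ring. In particular, $a$ is irreducible.

(iii) Choose $\theta\in\Theta_\alpha$ and use these variables. By \eqref{split}, the polynomial in question is
\[
ag+\beta,\qquad\text{where}\quad g=\prod_{\theta'\in\Theta_\alpha\setminus\{\theta\}}\bigl(a+(\theta-\theta')y\bigr).
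\]
By \eqref{coord}, $y=Y^q-Y$ has degree $q^2$ in $T$ and leading coefficient in $K^*$. The product is not empty, since $q^2-q\ge2$. So Lemma \ref{eis} applies with $R=K[a]$.
\end{proof}

Let $G=\AGL(2,q)$. The pencil generated by $D$ and $Z^{q^3-q^2}$ is $G$-fixed. By Lemma \ref{bez}, every $G$-curve of degree less than $q^3-q$ is a component of one of its members.

For $\lambda\ne1$, the member $D-\lambda Z^{q^3-q^2}$ is irreducible by \eqref{DE} and Lemma \ref{irr}(iii). For $\lambda=1$, its irreducible components are the curves $x-\theta y$ with $\theta\in\Theta_1$. None of these is invariant, since the substitution $X\mapsto X+Y$ replaces $\theta$ by $\theta-1$. The remaining member is a multiple line.

Hence the $G$-curves of degree less than $q^3-q$ are exactly the curves $D-\lambda Z^{q^3-q^2}$ with $\lambda\ne1$. As $E$ is a $G$-curve of degree $q^3-q$, the first row of the table follows.

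\subsection{$\overline{\AGL}(2,q)$-invariant curves}
The matrices representing $G=\overline{\AGL}(2,q)$ preserve $\langle Y,Z\rangle$, so they fix both $D$ and $U^{q-1}=D-A^q$. By Lemma \ref{bez}, every $G$-curve of degree less than $q^3-q$ is a component of $U^{q-1}$ or of some
\[
D-\lambda U^{q-1}=(1-\lambda)U^{q-1}+y^{q^2-q}+Z^{q^3-q^2}.
\]
For $\lambda\ne1$, this form is irreducible by Lemma \ref{irr}(iii). The other two members of the pencil, $A^q$ and $U^{q-1}$, split into lines. Again $E$ is a $G$-curve of degree $q^3-q$, and the second row follows.

\subsection{$\PGL(3,q)$- and $\PSL(3,q)$-invariant curves}
\begin{lemma}\label{unique}
For each $d<q^3-q$, there is at most one $\PSL(3,q)$-curve of degree $d$.
\end{lemma}
\begin{proof}
The group $\SL(3,q)$ acts on a form defining such a curve through a homomorphism to $K^*$. This homomorphism is trivial, because $\SL(3,q)$ is generated by elementary matrices, which have order $p$. Two distinct curves of degree $d$ would therefore span a $\PSL(3,q)$-fixed pencil. Since $3(q^2-1)<q(q^3-1)$ for all $q\ge 2$, we have
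\[
d\cdot\deg E<(q^3-q)^2<\tfrac13q^3(q^3-1)(q^2-1)\le|\PSL(3,q)|.
\]
By Lemma \ref{bez}, $E$ would be a component of a curve of degree $d<\deg E$, which is impossible.
\end{proof}

Let $\cC$ be a $\PSL(3,q)$-curve of degree less than $q^3-q$. As $\PSL(3,q)$ is normal in $\PGL(3,q)$, every image of $\cC$ under $\PGL(3,q)$ is a $\PSL(3,q)$-curve, and so equals $\cC$ by Lemma \ref{unique}. In particular, $\cC$ is an $\AGL(2,q)$-curve. Its degree is $q^3-q^2$ by Section \ref{agl}, and Lemma \ref{unique} now shows that $\cC$ is the curve $D$. Since $D$ and $E$ are irreducible and invariant under both groups, the third row follows.

\subsection{$\PGU(3,n)$- and $\PGL(2,q)$-invariant curves}
Let $(G,r)$ be as in Theorem \ref{main}(a), so that $q\ge3$. Let $J$ be the matrix of the bilinear form $XX'-YZ'-ZY'$. Write $M^{(r)}$ for the matrix obtained from $M$ by raising each entry to the $r$-th power.

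In both cases, $G$ is the image of the isometry group
\[
\{M\in\GL(3,q):M^{\mathsf T}JM^{(r)}=J\},
\]
and $|G|=rq(rq+1)(q-1)$. By Witt's theorem, $G$ is transitive on the $rq+1$ points of $H_r$ in $\PG(2,q)$. It is therefore transitive on their $rq+1$ polar lines, one of which is $Z=0$.

Since $M^{(rq)}=M^{(r)}$, the isometries fix both $H_r$ and $H_{rq}$. Put $s=(rq+1)/(r+1)$, an integer smaller than $q$. By Lemma \ref{bez}, every $G$-curve of degree less than $rq(q-1)$ is a component of $H_r^s$ or of some
\[
H_{rq}-\lambda H_r^s=-Zg+(1-\lambda)X^{rq+1}.
\]
Here $g$ is monic of degree $rq$ in $Y$, because $rs<rq$.

Lemma \ref{eis}, with $R=K[X,Z]$ and $T=Y$, shows that this form is irreducible for $\lambda\ne1$. It shows the same for $H_r=-Z(Y^r+YZ^{r-1})+X^{r+1}$. For $\lambda=1$, the curve contains the line $Z=0$, so it is the union of the $rq+1$ images of that line. As $r+1<rq+1<rq(q-1)$, this proves (a) and the rows for $\PGU(3,n)$ and $\PGL(2,q)$.

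\subsection{$NS_q$-invariant curves}\label{singer}
Put $N=q^2+q+1$, and represent the points of $\PG(2,q)$ as $(t:t^{q^2}:t^q)$ with $t\in\mathbb F_{q^3}^*$. The group $NS_q$ is generated by multiplication by a primitive element $\gamma$ and by $t\mapsto t^q$. The first map is $\sigma=\mathrm{diag}(b,b^{-q},1)$, where $b=\gamma^{1-q}$ has order $N$. The second permutes the coordinates cyclically. Note that $\sigma$ multiplies each of
\[
M_1=X^{q+1}Y,\qquad M_2=Y^{q+1}Z,\qquad M_3=Z^{q+1}X
\]
by $b$.

\begin{lemma}\label{mon}
Let $F$ define a $\langle\sigma\rangle$-curve of degree at most $2q$. Up to a cyclic permutation of the variables, the set of monomials of $F$ is $\{X^qY,Z^{q+1}\}$ or $\{M_1,M_2,M_3\}$.
\end{lemma}
\begin{proof}
Let $(i,j,k)\ne0$ be the difference of the exponent vectors of two monomials of $F$. Then
\[
i+j+k=0,\qquad i\equiv qj\pmod N,\qquad |i|,|j|,|k|\le2q.
\]
These conditions imply $k\equiv qi\pmod N$, so they are preserved by cyclic permutations, as well as by a change of sign. We may thus assume $i,j\ge0$, with $0<i+j\le2q$. Then $-2N<i-qj<N$. If $i-qj=-N$, then $j\ge q+2$ and $i\ge q-1$, contrary to $i+j\le2q$. So $i=qj$, which forces $(i,j,k)=(q,1,-q-1)$.

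Let $v_1,v_2,v_3$ be the exponent vectors of $M_1,M_2,M_3$. They form an equilateral triangle, and we have shown that any two exponent vectors of $F$ differ by some $v_h-v_l$. The exponent vectors of $F$ are therefore pairwise equidistant points of a plane, and there are at least two of them. Up to translation, they form a pair $\{v_h,v_l\}$ or one of the triples $\pm\{v_1,v_2,v_3\}$. The translation is determined by the fact that no variable divides $F$. This gives the sets in the statement and the set $\{(XYZ)^{q+1}/M_h:h=1,2,3\}$. The last is excluded because its degree is $2q+1$.
\end{proof}

If $F$ in Lemma \ref{mon} defines an $NS_q$-curve, it is also an eigenvector of the cyclic permutation, and hence a scalar multiple of some $P_\omega$. Conversely, each curve $P_\omega$ is $NS_q$-invariant. As a polynomial in $X$, the form $P_\omega$ is primitive and satisfies the usual Eisenstein criterion at the prime $Z$, so it is irreducible.

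The curve
\[
(XYZ)^{q+1}P_1(X^{-1},Y^{-1},Z^{-1})=X^qY^{q+1}+Y^qZ^{q+1}+Z^qX^{q+1}
\]
has degree $2q+1$ and is $NS_q$-invariant. It is irreducible, since no variable divides this form and inverting the variables is an automorphism of $K[X^{\pm1},Y^{\pm1},Z^{\pm1}]$. This proves the row for $NS_q$.

For (b), we may assume $\omega\ne1$, so $p\ne3$. If $q\equiv1\pmod3$, then $P_1(X,\omega Y,Z)=\omega P_\omega$. If $q\equiv2\pmod3$, then $P_1(\omega^2X,Y,\omega Z)=P_\omega$.

\subsection{$\Delta_q$-invariant curves}
Let $q>2$. Monomial matrices over $\fq$ fix $e_1$ and $e_2$. By Lemma \ref{bez}, every $\Delta_q$-curve of degree less than $3(q-1)$ is a component of $e_1^2$ or of some $F_\lambda=\lambda e_1^2+e_2$. Fermat curves of degree prime to $p$, such as $e_1$, are nonsingular and hence irreducible. Write $(u,v,w)=(X^{q-1},Y^{q-1},Z^{q-1})$.

If $3\lambda+1=0$ or $4\lambda+1=0$, then $F_\lambda$ is proportional to
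\[
(u+\omega v+\omega^2w)(u+\omega^2v+\omega w)\qquad\text{or}\qquad\prod_{\pm,\pm}(X^h\pm Y^h\pm Z^h),
\]
respectively, where $\omega$ is a primitive cube root of unity and $h=(q-1)/2$. The factors are Fermat curves, and none is invariant. In the first case they are moved by $Y\leftrightarrow Z$. In the second they are moved by multiplying $Y$ by a nonsquare of $\fq$.

All other $F_\lambda$ are irreducible. For $F_0=(v+w)X^{q-1}+vw$, this follows from Lemma \ref{eis}. Now let $\lambda\ne0$, and suppose that $F_\lambda$ has a singular point. We have
\[
X\,\partial F_\lambda/\partial X=-u\bigl((2\lambda+1)e_1-u\bigr),
\]
and similarly for $Y$ and $Z$. So at this point the nonzero values among $u,v,w$ all equal $(2\lambda+1)e_1$. Scale them to $1$, and let $k$ be their number. Then
\[
(2\lambda+1)k=1,\qquad\lambda k^2+\binom k2=0.
\]
For $k=1,2,3$ these equations give $\lambda=0$, $4\lambda+1=0$ and $3\lambda+1=0$, respectively, all of which have been excluded. Thus $F_\lambda$ is nonsingular, and hence irreducible. This proves (c) and the row for $\Delta_q$, and completes the proof of Theorem \ref{main}. \qed

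\end{document}
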